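\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[equation]{}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

\title[Polynomial vectors and Springer theorem]
{Polynomial vectors and Springer theorem for $\E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Geldhauser and Petrov: if the variety of parabolic subgroups of type $1,2,6$ of a group of type $\E_6$ has a zero-cycle of degree one, then it has a rational point. We run Springer's original induction on the degree in the $27$-dimensional representation. The proof needs no Rost invariant, Chow motives or groups of type $\E_7$, and it is valid in every characteristic.
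\end{abstract}

\maketitle

\section{Introduction}

In this article we show that Springer's argument for quadratic forms, supplemented by one dimension count, applies to a projective homogeneous variety of type $\E_6$.

Springer \cite{Sp} proved that a quadric with a point of odd degree has a rational point. He lifts an isotropic vector over $F[t]/(p)$ to a polynomial vector $x$ with $\deg x<\deg p$. If the form is anisotropic over $F$, its value at $x$ is the product of $p$ and a polynomial of smaller odd degree, and the second factor yields a point of smaller odd degree.

A zero-cycle of degree one is known to imply a rational point for several other twisted flag varieties. Bayer-Fluckiger and Lenstra \cite{BFL} settled the maximal orthogonal Grassmannians. For varieties of Borel subgroups the result is due to Rost in types $\mathrm{F}_4$ and $^1\E_6$, to Garibaldi \cite{Ga} in type $^2\E_6$ and to Gille \cite{Gi} in type $\E_7$. Gille and Semenov \cite{GiS} recovered several of these results from the norm principle and added the variety of parabolic subgroups of type $7$ in $\E_7$.

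Geldhauser and Petrov \cite[Theorem~3.4]{GeP} proved the same property for parabolic subgroups of type $1,2,6$ in any group of type $\E_6$, in characteristic different from $2$. They first show that the group arises from a Tits construction. This step uses a symmetric space of type $\E_7$, Rost's descent theorem for symbols \cite{Ro}, and a criterion from \cite{GPS} in terms of the Rost invariant, which in turn rests on the norm principle and on Chow motives. They conclude with the invariant $f_5$ of Albert algebras and the isotropy theorem of Garibaldi and Petersson \cite{GaP}. The motives of the varieties in question are studied further in \cite{GHZ}.

We prove the theorem of Geldhauser and Petrov over an arbitrary field (Theorem~\ref{thm:Sp}) without any of these tools. In particular, their characterization of the Tits construction \cite[Theorem~3.3]{GeP} is not needed, and we do not reprove it. We apply Springer's argument to the invariant cubic form on the $27$-dimensional representation in the inner case, and to the invariant hermitian form in the outer case. In the outer case the polynomial vector $x$ must lie on the cone of highest weight vectors, so one cannot just lift its coordinates. The new point is Proposition~\ref{prop:lift}, which finds a suitable $x$ of degree less than $\deg p$ on this cone. Apart from it we use only the Borel--Tits theory, the list of Tits indices, the basic properties of the $27$-dimensional representation, Springer's theorem for quadrics, and the Birkhoff decomposition, whose short proof we include.

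Some of the ideas are borrowed. The inner case is Rost's theorem, and we claim no novelty for it or for the cubic variant of Springer's argument. Intersecting a parabolic subgroup with its Galois conjugate, as in Lemma~\ref{lem:anis}, is a standard device for groups split by a quadratic extension (see \cite{We}, \cite{Ch}). Modifying a lattice at a closed point of the line by a cocharacter, as in Proposition~\ref{prop:lift}, is a Hecke modification, and its use here was suggested by the norm principle arguments of \cite{Gi} and \cite{GiS}.

\section{Preliminaries on algebraic groups and polynomial vectors}

Let $G$ be a simply connected group of type $\E_6$ over a field $F$. Let $K$ be the smallest extension of $F$ over which $G$ is of inner type. Thus $K=F$, or $K/F$ is separable quadratic. In the second case a bar denotes Galois conjugation.

\begin{ntt}[Parabolic subgroups and Tits indices]\label{ntt:index}
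We number the simple roots $\alpha_i$, the fundamental weights $\omega_i$ and the fundamental coweights $\omega_i^\vee$ as in Bourbaki. A parabolic subgroup has type $\Psi$ if the simple roots of its Levi subgroup are those outside $\Psi$. The variety of such subgroups is denoted by $X_\Psi$, and we put $X=X_{1,2,6}$. Parabolic $F$-subgroups of the same type are conjugate under $G(F)$, and so are maximal split tori \cite[\S4]{BT}.

We need two facts from the tables in \cite[pp.~58--59]{Ti}. If $G$ is isotropic, then it has a parabolic $F$-subgroup of type $2$ or of type $1,6$. If $G$ is of inner type and $X(F)\ne\emptyset$, then $G$ is split.

A variety has a zero-cycle of degree one if and only if it has points over finite extensions $F_i/F$ with $\gcd([F_i:F])=1$. This property is preserved by field extensions. A Severi--Brauer variety with this property is a projective space, because the index of a central simple algebra divides the degree of every finite splitting field.
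\end{ntt}

\begin{ntt}[The $27$-dimensional representation]\label{ntt:V}
Assume that $X$ has a zero-cycle of degree one. Over $K$ the variety $X$ maps to $X_1$, which lies in the Severi--Brauer variety of the Tits algebra of $\omega_1$. Hence this algebra is split, that is, the $27$-dimensional representation $V$ of highest weight $\omega_1$ is defined over $K$ (see \cite[\S27]{KMRT}).

Over a separable closure $V$ is the split Albert algebra, and the following facts are classical in every characteristic (see \cite{As} and the reminders in \cite{GaP}). Each of $V$ and $V^*$ carries a nonzero invariant cubic form, unique up to a scalar. Since invariants commute with field extensions, these forms can be chosen over $K$. Their differentials are equivariant quadratic maps $\sharp\colon V\to V^*$ and $\sharp\colon V^*\to V$. If $N$ denotes the form on $V$ and the form on $V^*$ is suitably scaled, then
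\begin{equation}\label{eq:adj}
x^{\sharp\sharp}=N(x)\,x.
\end{equation}
A vector $x$ is called \emph{singular} if $x^\sharp=0$. The nonzero singular vectors are exactly the highest weight vectors for the various Borel subgroups. In particular, the stabilizer of a singular line in $V$ or $V^*$ is a proper parabolic subgroup.

If $K\ne F$, then the $*$-action interchanges $\omega_1$ and $\omega_6$, so the conjugate representation $\overline V$ is isomorphic to $V^*$. By Schur's lemma the $G$-invariant sesquilinear forms on $V$ constitute a one-dimensional $K$-space. By Hilbert's Theorem~90 this space contains a nondegenerate hermitian form $h$. We take $h$ to be linear in the first variable.
\end{ntt}

\begin{ntt}[Weights]\label{ntt:weights}
Here we work over a field where $G$ is split, with a split maximal torus $T$ and a fixed set of simple roots. The space $V$ has a basis of weight vectors $e_\mu$. The $27$ weights $\mu=\omega_1-\sum m_i\alpha_i$ are distinct and form one orbit of the Weyl group. The coweight $\lambda=\omega_1^\vee+\omega_6^\vee$ lies in the coroot lattice, so it is a cocharacter of $T$. The restriction of $V$ to the Levi subgroup of type $\mathrm{D}_4$ is described by the following table.
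$$
\begin{array}{c|cccccc}
(m_1,m_6)&(0,0)&(1,0)&(2,0)&(1,1)&(2,1)&(2,2)\\
\hline
\text{number of weights}&1&8&1&8&8&1\\
\langle\mu,\lambda\rangle&2&1&0&0&-1&-2
\end{array}
$$
Let $H$ be the span of the $e_\mu$ with $m_6=0$, and let $V^+$ be the span of the $e_\mu$ with $\langle\mu,\lambda\rangle>0$. Then $\dim H=10$, and $V^+$ is a hyperplane in $H$.

Define a cocharacter $\delta$ of $\GL(V)$ by $\delta(s)e_\mu=s^{m_6}e_\mu$. It is polynomial in $s$, and
\begin{equation}\label{eq:delta}
\det\delta(s)=s^{18},\qquad \delta(0)V=H.
\end{equation}
Since $3m_6=2-\langle\mu,3\omega_6^\vee\rangle$, the image of $\delta$ lies in the maximal torus $\Gm\cdot T$ of the split reductive group $\Gm\cdot G\subset\GL(V)$. This group preserves singular vectors.

Finally, the six $e_\mu$ with $m_2=0$ span the natural representation of the subgroup $\SL_6$ with simple roots $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$. Each nonzero vector in this span is conjugate to $e_{\omega_1}$ and is therefore singular. We call the images of this set of six weights under the Weyl group \emph{sixers}. Every linear combination of the $e_\mu$ with $\mu$ in one sixer is singular.
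\end{ntt}

\begin{ntt}[Birkhoff decomposition]
Let $k$ be a field. The degree of a rational function in $k(t)$ is the degree of its numerator minus that of its denominator, with $\deg0=-\infty$. The degree of a vector over $k(t)$ is the largest degree of its coordinates. Let $\OO\subset k(t)$ be the valuation ring of functions of degree $\le0$. Matrices in $\GL_r(\OO)$ preserve the degrees of vectors.

The next lemma is the theorem of Grothendieck and Harder on bundles over the projective line \cite{Ha}, written in terms of matrices. For completeness we recall the usual proof by reduction theory.
\end{ntt}

\begin{lem}\label{lem:birk}
Let $\Gamma$ be a split reductive group over $k$ with a split maximal torus $S$, and let $\gamma\in\Gamma(k(t))$. Then the coset $\gamma\,\Gamma(k[t])$ contains an element $a\,\nu(t)$, where $a\in\Gamma(\OO)$ and $\nu$ is a cocharacter of $S$.
\end{lem}
\begin{proof}
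Let $B=SU$ be a Borel subgroup and $2\rho$ the sum of the positive roots. As $\Gamma/B$ is projective, every element of the coset can be written as $a\,\nu(t)\,u$ with $a,\nu$ as above and $u\in U(k(t))$. Let $v$ be a highest weight vector of weight $2\rho$ in a representation of $\Gamma$ over $k$. Then $\deg(a\,\nu(t)\,u\,v)=\langle2\rho,\nu\rangle$. The vectors in $\gamma\,\Gamma(k[t])\,v$ are nonzero and have a common denominator, so their degrees are bounded below. Choose $a\,\nu(t)\,u$ in the coset with $\langle2\rho,\nu\rangle$ minimal. Multiplying on the right by root elements over $k[t]$, in order of increasing height, we arrange that $u=\prod_{\beta>0}x_\beta(c_\beta)$ with all $\deg c_\beta<0$.

Suppose that $j=\langle\alpha,\nu\rangle>0$ for a simple root $\alpha$. Let $n_\alpha\in\Gamma(k)$ be the standard representative of the reflection $s_\alpha$. Then
$$\nu(t)\,u\,n_\alpha\in x_\alpha(t^jc_\alpha)\,n_\alpha\cdot(s_\alpha\nu)(t)\cdot U(k(t)).$$
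The factor $x_\alpha(t^jc_\alpha)\,n_\alpha$ comes from a matrix in $\SL_2$ whose first column has degree $e=\max(0,j+\deg c_\alpha)<j$, so it lies in $\Gamma(\OO)\,\alpha^\vee(t^e)\,U(k(t))$. Thus right multiplication by $n_\alpha$ replaces $\nu$ with $\nu-(j-e)\alpha^\vee$, contrary to minimality. Hence $\langle\beta,\nu\rangle\le0$ for all $\beta>0$. Therefore $\nu(t)\,u\,\nu(t)^{-1}$ lies in $\Gamma(\OO)$ and can be absorbed into $a$.
\end{proof}

\section{Springer theorem for parabolic subgroups of type $1,2,6$}

We begin with the construction of singular polynomial vectors of small degree.

\begin{prop}\label{prop:lift}
Let $G$ be split over a field $k$, and let $V$ be its $27$-dimensional representation over $k$. Let $p\in k[t]$ be irreducible of degree $n$, put $M=k[t]/(p)$, and let $g\in G(M)$. Then there is a nonzero singular vector $x\in V\otimes_k k[t]$ such that
$$\deg x<n\qquad\text{and}\qquad x\bmod p\ \in\ gV^+_M.$$
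\end{prop}
\begin{proof}
Since $G$ is split and simply connected, $G(M)$ is generated by root elements. So $g$ lifts to some $\tilde g\in G(k[t])$. Put $\Gamma=\Gm\cdot G$ and $\gamma=\tilde g\,\delta(p)\in\Gamma(k(t))$. By \eqref{eq:delta} the matrix $\gamma$ has polynomial entries, its determinant has degree $18n$, and its reduction modulo $p$ has image $gH_M$. These three properties are preserved under right multiplication by $\Gamma(k[t])$.

By Lemma~\ref{lem:birk} we may therefore assume that $\gamma=a\,\nu(t)$ with $a\in\Gamma(\OO)$ and $\nu(t)e_\mu=t^{d_\mu}e_\mu$. Then $\deg(\gamma e_\mu)=d_\mu$ and $\sum_\mu d_\mu=\deg\det\gamma=18n$. The Weyl group is transitive on the weights, so each weight lies in the same number of sixers. By averaging we find a sixer $\Sigma$ with
$$\sum_{\mu\in\Sigma}d_\mu\le\frac{6}{27}\cdot18n=4n.$$

Consider the vectors
$$x=\sum_{\mu\in\Sigma}c_\mu\,\gamma e_\mu,\qquad c_\mu\in k[t],\quad\deg c_\mu<n-d_\mu.$$
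They are singular, have degree less than $n$, and reduce modulo $p$ into $gH_M$. They form a $k$-vector space of dimension at least $6n-4n=2n$. The quotient $gH_M/gV^+_M$ has dimension $1$ over $M$, that is, dimension $n$ over $k$. So some nonzero $x$ reduces into $gV^+_M$.
\end{proof}

From now on $G$ is a group over $F$ such that $X$ has a zero-cycle of degree one. The classical Springer theorem disposes of the isotropic groups.

\begin{lem}\label{lem:iso}
If $G$ is isotropic, then $X(F)\ne\emptyset$.
\end{lem}
\begin{proof}
By \ref{ntt:index} there is a parabolic $F$-subgroup $P$ of type $1,6$ or of type $2$. Let $Z\subset X$ be the variety of those parabolic subgroups which are contained in $P$. It is a twisted flag variety of a Levi subgroup of $P$. By the conjugacy of parabolic subgroups, $Z$ has a point over every field over which $X$ has one. So $Z$ has a zero-cycle of degree one.

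If $P$ has type $1,6$, then the Levi subgroup has type $\mathrm{D}_4$ and $Z$ corresponds to an end vertex. Thus $Z$ is a twisted quadric hypersurface in a Severi--Brauer variety of dimension $7$. The latter is a projective space by \ref{ntt:index}, so $Z$ is a quadric. It has a rational point by Springer's theorem, which holds in every characteristic \cite[Corollary~18.5]{EKM}.

If $P$ has type $2$, then the derived group of the Levi subgroup is $\SL_1(A)$ or $\SU(A,\tau)$ for a central simple $K$-algebra $A$ of degree $6$, and $Z$ corresponds to the two end vertices. As $Z_K$ maps to the Severi--Brauer variety of $A$, the algebra $A$ is split. In the first case the group is split and $Z(F)\neq\emptyset$. In the second case $Z$ is the variety of isotropic lines of a hermitian form $h'$ over $K/F$, and we apply Springer's theorem to the quadratic form $h'(y,y)$.
\end{proof}

To treat inner and outer groups together, we regard $V$ as a vector space over $F$. We define a prime $\ell$, a form $f$ of degree $\ell$ on $V$, and a cone $C\subset V$ as follows.
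$$
\begin{array}{c|c|c|c}
\text{type of }G&\ell&f(x)&C\\
\hline
{}^1\E_6&3&N(x)&V\\
{}^2\E_6&2&h(x,x)&\{x\mid x^\sharp=0\}
\end{array}
$$
For a commutative $F$-algebra $R$ we write $C(R)\subset V\otimes_FR$ for the set of $R$-points of $C$. An extension of $F$ of degree prime to $\ell$ does not change the type of $G$, and these data are compatible with such extensions.

\begin{lem}\label{lem:anis}
If $G$ is anisotropic, then $f(x)\ne0$ for every nonzero $x\in C(F)$.
\end{lem}
\begin{proof}
Let $G$ be of inner type. If $N(x)=0$, then by \eqref{eq:adj} one of $x$ and $x^\sharp$ is a nonzero singular vector. The stabilizer of its line is a proper parabolic $F$-subgroup, which is impossible.

Let $G$ be of outer type, and let $P\subset G_K$ be the parabolic subgroup stabilizing $Kx$. An intersection of two parabolic subgroups is smooth, connected and of maximal rank. The group $P\cap\overline P$ descends to $F$, so it contains a maximal torus $S$ of $G$ defined over $F$. Let $\mu$ be the weight of $S_K$ on $Kx$. The character $\mu+\bar\mu$ is defined over $F$, and it vanishes because $S$ is anisotropic. By the invariance of $h$, the nonzero linear form $h(-,x)\in V^*$ has weight $\bar\mu=-\mu$. It therefore vanishes on all weight spaces of $V$ other than $V_\mu=Kx$. Hence $h(x,x)\ne0$.
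\end{proof}

\begin{lem}\label{lem:poly}
Let $p\in F[t]$ be irreducible of degree $n$ prime to $\ell$, and assume that $X$ has a point over $L=F[t]/(p)$. If $G$ is of outer type, assume also that $G_K$ is split. Then there is a nonzero $x\in C(F[t])$ such that $\deg x<n$ and $p^{\ell-1}$ divides $f(x)$.
\end{lem}
\begin{proof}
Let $G$ be of inner type. Since $X_1(L)\ne\emptyset$, there is a nonzero singular vector in $V\otimes_FL$. Lift it to a polynomial vector $x$ of degree less than $n$. Then $p$ divides $x^\sharp$, so $p^2$ divides $x^{\sharp\sharp}=N(x)x$. As $p$ does not divide $x$, we see that $p^2$ divides $N(x)$.

Let $G$ be of outer type. Since $n$ is odd, $M=K\otimes_FL=K[t]/(p)$ is a field. Choose a parabolic subgroup of $G_L$ of type $1,6$ and a maximal $L$-torus in it. Let $\lambda'$ be the cocharacter $\omega_1^\vee+\omega_6^\vee$ of this torus, for any set of simple roots which makes the parabolic subgroup standard. It does not depend on this set and is Galois invariant, so it is defined over $L$.

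We use the notation of \ref{ntt:weights} for the split group $G_K$. By the conjugacy of maximal split tori, $\lambda'$ is conjugate under $G(M)$ to a dominant cocharacter of $T$, which must be $\lambda$. Write $\lambda'=g\lambda g^{-1}$ with $g\in G(M)$. Then $gV^+_M$ is the sum of the spaces of positive weight for $\lambda'$. Since $\lambda'$ is defined over $L$ and preserves $h$, vectors of weights $i$ and $j$ are orthogonal unless $i+j=0$. Thus $h$ vanishes on $gV^+_M$. Proposition~\ref{prop:lift} with $k=K$ gives a nonzero $x\in C(F[t])$ of degree less than $n$ which reduces into $gV^+_M$. For this vector $p$ divides $h(x,x)$.
\end{proof}

Now we can run Springer's induction. Since $X$ does not change under central isogenies, there is no loss in taking $G$ simply connected.

\begin{thm}\label{thm:Sp}
Let $G$ be a group of inner or outer type $\E_6$ over an arbitrary field $F$, and let $X$ be its variety of parabolic subgroups of type $1,2,6$. If $X(F_i)\ne\emptyset$ for finite field extensions $F_i/F$ with $\gcd([F_i:F])=1$, then $X(F)\ne\emptyset$.
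\end{thm}
\begin{proof}
We apply the following argument first to the inner groups over all fields, and then to the outer groups. For an outer group the inner case gives $X(K)\ne\emptyset$, so $G_K$ is split by \ref{ntt:index}, as Lemma~\ref{lem:poly} requires.

By Lemma~\ref{lem:iso} a counterexample $G$ is anisotropic. By hypothesis it becomes isotropic over some extension $L/F$ of degree $n$ prime to $\ell$. Among all such triples $(F,G,L)$ of the type under consideration choose one with $n$ minimal. There is no field $E$ strictly between $F$ and $L$. Indeed, otherwise $(F,G,E)$ or $(E,G_E,L)$ would be a smaller triple, according as $G_E$ is isotropic or not. Hence $L=F[t]/(p)$ for an irreducible polynomial $p$ of degree $n$. Lemma~\ref{lem:iso} applied to $G_L$ shows that $X(L)\ne\emptyset$.

Take $x$ as in Lemma~\ref{lem:poly}, of least possible degree $d<n$. The leading coefficient of $x$ is a nonzero element of $C(F)$, so $\deg f(x)=\ell d$ by Lemma~\ref{lem:anis}. Write $f(x)=p^{\ell-1}r$. Then
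$$\deg r=\ell d-(\ell-1)n=n-\ell(n-d)$$
is less than $n$ and prime to $\ell$. So $r$ has an irreducible factor $q$ whose degree is less than $n$ and prime to $\ell$.

The polynomial $q$ does not divide $x$, since otherwise $x/q$ would contradict the minimality of $d$. Put $E=F[t]/(q)$. Then $x\bmod q$ is a nonzero element of $C(E)$ at which $f$ vanishes. By Lemma~\ref{lem:anis} the group $G_E$ is isotropic, which contradicts the minimality of $n$.
\end{proof}

\end{document}
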